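% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\NoRunningHeads
\nologo
\topmatter
\title Positivity of Koornwinder moments in many variables
\endtitle
\abstract
Rains conjectured that the numerator of a Koornwinder moment has nonnegative
coefficients as a polynomial in the six parameters of the exclusion process.
The conjecture is proved for every partition, once the number of variables
exceeds a bound depending only on the partition. The monomials which occur
are determined, and the coefficients are found asymptotically.
\endabstract
\endtopmatter

\subheading{1. Introduction}

Moments of orthogonal polynomials are often generating functions with
nonnegative coefficients. For the $q$-Laguerre polynomials of Simion and
Stanton \cite{Si-St} they count permutations. One member of that family gives
the simplest case of the partition function of the asymmetric exclusion
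process, which has six parameters $\alpha,\beta,\gamma,\delta,\xi,q$. In
general this partition function is an Askey--Wilson moment \cite{U-S-W}, and
its numerator counts staircase tableaux \cite{C-W1}. Its analogue in $m$
variables is the Koornwinder moment at $t=q$, the average of a Schur function
$s_\lambda(x_1,\dots,x_m)$. Rains conjectured that the numerator of this moment
also has nonnegative coefficients \cite{C-W2, Conjecture 4.4}.

The conjecture was made precise in \cite{Ch}, where the minimal denominator is
found. It is known when $\lambda$ is a single row \cite{C-M-W}, and for all
$\lambda$ when $(\xi,q)$ is $(1,1)$ \cite{C-W2} or $(1,0)$ \cite{Ch}. A single
column gives the coefficients of the Askey--Wilson polynomials, which are
studied in \cite{K} for $\gamma=\delta=0$ and in \cite{C-K-K}.

We prove that for every partition $\lambda$ the conjecture holds for all but
finitely many $m$, with all six parameters left as indeterminates (Theorem 1).
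This falls short of the full conjecture: we give no explicit bound for $m$, and
we claim nothing below the bound.

The proof treats $q^m$ as an independent variable, as in \cite{R}. In the middle
of its range, the coefficient of a power of $q$ is governed by a power of the
first moment; this uses familiar asymptotics of rational functions, as in
\cite{St-Z}. That approximation says nothing at the two ends of the range. The
ends are the main difficulty, and we reach them through four specializations.

For basic hypergeometric series we follow \cite{G-R}, and for symmetric functions
\cite{M}. We write $f^{\lambda/\mu}$ for the number of standard tableaux of shape
$\lambda/\mu$, and
$$
[r]=\frac{1-q^r}{1-q},\qquad (z)_\lambda=\prod_{(i,j)\in\lambda}(1-zq^{j-i}),
\qquad z_+=\max(z,0).
$$

\subheading{2. The moments and their numerators}

The matrix ansatz of \cite{D} consists of the relations
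$$
\gathered
\bold D\bold E-q\bold E\bold D=\bold D+\bold E,\qquad \langle W|V\rangle=1,\\
\langle W|(\alpha\bold E-\gamma\bold D)=u\langle W|,\qquad
(\beta\bold D-\delta\bold E)|V\rangle=v|V\rangle .
\endgathered
\tag2.1
$$
They determine $Z_r=\langle W|(\xi\bold D+\bold E)^r|V\rangle$ as a rational
function. Usually $u=v=1$; we keep $u$ and $v$ to make the formulas homogeneous.
If $\alpha=\beta=u=v=1$ and $\gamma=\delta=0$, then $Z_r$ is a moment of the
``odd'' polynomials of \cite{Si-St}, and it is a generating function for $S_{r+1}$.

\proclaim{Definition 1}
Let $\lambda$ be a partition of $n$ with at most $m$ parts, and let $T=q^{m-1}$.
The Koornwinder moment and its numerator are
$$
K_{\lambda,m}=\frac{\det(Z_{\lambda_i+2m-i-j})_{i,j=1}^m}{\det(Z_{2m-i-j})_{i,j=1}^m},
\qquad
N_{\lambda,m}=K_{\lambda,m}\prod_{(i,j)\in\lambda}(\alpha\beta-\gamma\delta T^2q^{j-i}).
$$
\endproclaim

For example, Proposition 1 below gives
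$$
\aligned
N_{(1),m}={}&[m](u\beta+\xi\alpha v)+T[m](\gamma v+\xi u\delta)
+[m][m-1](\gamma\beta+\xi\alpha\delta)\\
&+(1+\xi)\alpha\beta\sum_{i=0}^{m-2}(m-1-i)q^i
+(1+\xi)\gamma\delta T\sum_{i=0}^{m-2}(i+1)q^i .
\endaligned
\tag2.2
$$
From now on a {\it monomial} means a monomial in $\alpha,\beta,\gamma,\delta,u,v,\xi$.
The ten monomials in (2.2) will be called {\it letters}.

\proclaim{Theorem 1}
For each partition $\lambda$ of $n$ there is an integer $m_0(\lambda)$ such that
the following hold for all $m\ge m_0(\lambda)$.
\roster
\item $N_{\lambda,m}$ is a polynomial in $\alpha,\beta,\gamma,\delta,u,v,\xi,q$ with
nonnegative integer coefficients.
\item A monomial occurs in $N_{\lambda,m}$ if and only if it is a product of $n$
letters. If its degree in $u,v$ is less than $n$, then the exponents of $q$
with which it occurs form an interval.
\endroster
\endproclaim

A nonzero polynomial with nonnegative coefficients is not divisible by
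$\alpha\beta-\gamma\delta q^i$. So for these $m$ the polynomial $N_{\lambda,m}$, at
$u=v=1$, is the minimal numerator to which the conjecture refers.

We begin with a formula for the moments. Define $a,b,c,d$ by
$$
\aligned
\alpha(1-aw)(1-cw)&=(1-w)(\alpha+\gamma w)+(1-q)uw,\\
\beta(1-bw)(1-dw)&=(1-w)(\beta+\delta w)+(1-q)vw,
\endaligned
\tag2.3
$$
and put
$$
\rho=abcd=\frac{\gamma\delta}{\alpha\beta},\qquad
x=x(\zeta)=\frac{(1-\zeta)(1-\xi/\zeta)}{1-q}.
$$
By \cite{U-S-W} we have $Z_r=\Cal L(x^r)$. Here $\zeta=\sqrt\xi\,e^{i\theta}$, and
$\Cal L$ is the Askey--Wilson functional with parameters $a/\sqrt\xi$, $c/\sqrt\xi$,
$b\sqrt\xi$, $d\sqrt\xi$, normalized by $\Cal L(1)=1$. Let
$$
x_j=x(aq^j),\qquad
\kappa(\tau)=\frac{\xi}{a\tau}\,\frac{(1-ac\tau/\xi)(1-ab\tau)(1-ad\tau)}{1-q},
$$
$$
S_{\lambda/\mu}=\det\bigl(h_{\lambda_i-\mu_j-i+j}(x_0,\dots,x_{\mu_j+m-j})\bigr)_{i,j=1}^{\ell(\lambda)} .
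$$
Formulas of the following kind are known \cite{R}, \cite{Ch}. We include the
short proof because we need this exact form.

\proclaim{Proposition 1}
$$
K_{\lambda,m}=\sum_{\mu\subseteq\lambda}S_{\lambda/\mu}\,
\frac{s_\mu(1,q,\dots,q^{m-1})}{(\rho T^2)_\mu}\prod_{(i,j)\in\mu}\kappa(Tq^{j-i}).
\tag2.4
$$
\endproclaim

\demo{Proof}
Let $\phi_k=(x-x_0)\cdots(x-x_{k-1})$ and $\psi_j=(c\zeta/\xi,c/\zeta;q)_j$. These are
polynomials in $x$ of degrees $k$ and $j$. Since
$(1-q)(x-x(t))=(\xi/t)(1-t\zeta/\xi)(1-t/\zeta)$, the Askey--Wilson integral gives
$$
\Cal L(\phi_k\psi_j)=\kappa(1)\kappa(q)\cdots\kappa(q^{k-1})\,
\frac{(acq^k/\xi,\,bc,\,cd;q)_j}{(\rho;q)_{k+j}} .
\tag2.5
$$
For $j<m$, the last fraction times $(\rho;q)_{k+m-1}$ is a polynomial in $q^k$ of
degree less than $m$. Hence, up to a factor independent of $k_1,\dots,k_m$,
$$
\det\bigl(\Cal L(\phi_{k_i}\psi_{m-j})\bigr)\ \text{ equals }\
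\prod_{i<j}(q^{k_i}-q^{k_j})\prod_{i}\frac{\kappa(1)\cdots\kappa(q^{k_i-1})}{(\rho;q)_{k_i+m-1}} .
$$
By column operations we may replace $x^{m-j}$ by $\psi_{m-j}$ in both determinants
of Definition 1. Now expand $x^r=\sum_k h_{r-k}(x_0,\dots,x_k)\phi_k$ and apply the
Cauchy--Binet formula, with $k_i=\mu_i+m-i$. The resulting minor of $h$'s vanishes
unless $\mu\subseteq\lambda$, and then it equals $S_{\lambda/\mu}$.
\qed
\enddemo

To see how (2.4) depends on $m$, write each $h_r$ as a polynomial in power sums.
For fixed $M-m$ we have
$$
(1-q)^r\sum_{j=0}^{M-1}x_j^r=\pi_{r,0}\,M+\sum_{0<|i|\le r}\pi_{r,i}\,a^i\,\frac{1-q^{iM}}{1-q^i},
\qquad q^M=q^{M-m+1}\,T.
\tag2.6
$$
Here $\pi_{r,i}\in\Bbb Z[\xi]$, and $\xi^{-i}$ divides $\pi_{r,i}$ when $i<0$.

\proclaim{Proposition 2}
\roster
\item $N_{\lambda,m}$ is a polynomial with integer coefficients. It is homogeneous of
degree $n$ in $\alpha,\gamma,u$ and in $\beta,\delta,v$, and has degree at most $n$ in $\xi$.
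\item There is a unique polynomial $N_\lambda$ in $\alpha,\beta,\gamma,\delta,u,v,\xi,m,T$
over $\Bbb Q(q)$ which becomes $N_{\lambda,m}$ when $T=q^{m-1}$. Its coefficients have
poles only at $0$ and at roots of unity.
\item $N_\lambda$ is unchanged if we exchange $(\alpha,\gamma,u)$ with $(\beta,\delta,v)$,
replace $\xi$ by $1/\xi$, and multiply by $\xi^n$.
\item $N_{\lambda,m}$ is unchanged if we replace $(\alpha,\beta,\gamma,\delta,u,v,\xi,q)$ by
$(\gamma,\delta,\alpha,\beta,qu,qv,1/\xi,1/q)$ and multiply by
$\xi^n\prod_{(i,j)\in\lambda}q^{2m-3+j-i}$.
\endroster
\endproclaim

\demo{Proof}
By (2.4), $(\rho T^2)_\lambda K_{\lambda,m}$ is a polynomial of degree at most $n$ in
each of $b,c,d,\xi$. It is symmetric in $a,c$ and in $b,d$. So it is a polynomial of
degree at most $n$ in $a+c$, $ac$, and likewise in $b+d$, $bd$. By (2.3), this proves
(1) with coefficients in $\Bbb Q(q)$.

Next, $K_{\lambda,m}$ is a determinant of one-row moments \cite{C-W2}. For $u=v=1$ each
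one-row moment is a polynomial with integer coefficients divided by a product of factors
$\alpha\beta-\gamma\delta q^i$ \cite{C-M-W}. Gauss's lemma now completes the proof of (1).

By (2.4) and (2.6), $N_{\lambda,m}$ is a polynomial in $m$, $T$ and $T^{-1}$ whose
coefficients have poles only at the stated points. This expression is unique, because
$m$ and $q^m$ are algebraically independent over $\Bbb Q(q)$. A negative power of $T$
would give $N_{\lambda,m}$ a pole at $q=0$ for large $m$. This proves (2).

For (3), reverse all words in (2.1) and exchange $\bold D$ with $\bold E$. For (4),
observe that $\bold D'=-q\bold E$ and $\bold E'=-q\bold D$ satisfy (2.1) with the new
parameters, and that $\xi^{-1}\bold D'+\bold E'=-(q/\xi)(\xi\bold D+\bold E)$.
\qed
\enddemo

Every monomial in $N_\lambda$ therefore has the form
$$
\Omega=u^p\gamma^g\alpha^{n-I}\cdot v^{p'}\delta^{g'}\beta^{n-J}\cdot\xi^e,\qquad
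I=p+g,\quad J=p'+g',
\tag2.7
$$
with $0\le I,J,e\le n$. We keep this notation, and put $s=2n-p-p'$.

Let $\omega$ be a root of unity. The {\it order} at $\omega$ of a term $R(q)m^lT^k$ is $l$
plus the order of the pole of $R$ at $\omega$, where a zero counts as a pole of negative
order. The order of a polynomial is the largest order of its terms.

\proclaim{Proposition 3}
The coefficient of $\Omega$ in $N_\lambda$ has order at most $s$ at $1$, and at most $n$ at
every other root of unity. Its degree in $m$ is at most $n$, and is less than $n$ if
$p+p'>0$. The coefficient of $\Omega$ in
$$
N_\lambda-\frac{f^\lambda}{n!}\,N_{(1)}^{\,n}
$$
has order at most $s-1$ at $1$.
\endproclaim

\demo{Proof}
Let $\Cal N_\lambda=(1-q)^nN_\lambda/(\alpha\beta)^n$, regarded as a polynomial in
$a,b,c,d,\xi$. The expression (2.6) has order at most 1 at every root of unity, and so do
the power sums of $1,q,\dots,q^{m-1}$. Hence $\Cal N_\lambda$ has order at most $n$
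everywhere.

At $\omega=1$, only products of first power sums can contribute to order $n$. Changing $M-m$,
or replacing $q^{j-i}$ by $1$, changes only terms of lower order. Put
$$
P=(1-q)(1-\rho T^2)(x_0+\cdots+x_{m-1}),\qquad Q=(1-q)[m]\kappa(T).
$$
Then, up to terms of order less than $n$, (2.4) gives
$$
\Cal N_\lambda\equiv\sum_{\mu\subseteq\lambda}\frac{f^{\lambda/\mu}}{|\lambda/\mu|!}\,\frac{f^\mu}{|\mu|!}\,
P^{|\lambda/\mu|}Q^{|\mu|}=\frac{f^\lambda}{n!}(P+Q)^n=\frac{f^\lambda}{n!}\,\Cal N_{(1)}^{\,n}.
$$
When $a+c$ and $b+d$ are eliminated by (2.3), each $u$ and each $v$ brings a factor $1-q$.
This gives the statements on orders. Finally, the coefficient of $m^n$ in
$\Cal N_\lambda$ is a constant times $(1+\xi)^n(\rho T^2)_\lambda$, which is free of $u$ and $v$.
\qed
\enddemo

\subheading{3. The specializations}

In this section $\alpha,\beta,a,b,c,d$ are independent variables, and $\gamma,\delta,u,v$ are
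given by (2.3). Thus $\gamma=-\alpha ac$ and $(1-q)u=\alpha(1-a)(1-c)$. We make one of the
following substitutions and let $\varepsilon\to0$.
\roster
\item"(L0)" Divide $a,b$ by $\varepsilon$, and multiply $c,d$ by $\varepsilon$.
\item"(L1)" Divide $a,b,m$ by $\varepsilon$, and multiply $\alpha,\beta,T$ by $\varepsilon$.
\item"(L2)" Divide $b$ by $\varepsilon$, and multiply $\beta,\xi,T$ by $\varepsilon$.
\item"(L3)" Divide $b$ by $\varepsilon$, and multiply $\beta,\xi,c$ by $\varepsilon$.
\endroster
A term $\Omega\,T^km^l$ then has size $\varepsilon$ to the power
$$
-p-p',\qquad 2n-I-J+k-l,\qquad n-J+e+k,\qquad n-J+e+g,
\tag3.1
$$
respectively. In each case the leading coefficients of $\alpha,\beta,\gamma,\delta,u,v,\xi,T,m$
are algebraically independent. So the leading term of $N_\lambda$ is the sum of those terms for
which (3.1) is least, evaluated at these leading coefficients. We denote the leading
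coefficients by the same symbols.

Let $\sigma_{\lambda/\mu}(A,B,C,D)$ be the skew Schur function under the specialization
$$
\sum_{r\ge0}h_rt^r=F(t;A,B,C,D)=\frac{(-Ct,-Dt;q)_\infty}{(At,Bt;q)_\infty},
$$
and abbreviate $\sigma_{\lambda/\mu}(A,0,0,0)$ to $\sigma_{\lambda/\mu}(A)$. The first
specialization gives the big $q$-Jacobi polynomials, and for these positivity holds for all $m$.

\proclaim{Proposition 4}
The degree of $N_{\lambda,m}$ in $u,v$ is $n$, and its part of that degree is
$$
(q^m)_\lambda\,\sigma_\lambda(u\beta,\ \xi\alpha v,\ \gamma vT,\ \xi u\delta T).
\tag3.2
$$
This has nonnegative coefficients, and it contains every product of $n$ of the letters
$u\beta$, $\xi\alpha v$, $\gamma v$, $\xi u\delta$. Moreover,
$$
\sigma_\lambda(A,B,C,D)=\sum_{\mu\subseteq\lambda}\sigma_{\lambda/\mu}(A)\,\sigma_\mu(B)\,
(-C/B)_\mu(-D/B)_\mu\,\frac{(CD/AB)_\lambda}{(CD/AB)_\mu}.
\tag3.3
$$
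\endproclaim

\demo{Proof}
Put $A=u\beta$, $B=\xi\alpha v$, $C_0=\gamma v$, $D_0=\xi u\delta$, $C=C_0T$ and $D=D_0T$, so that
$\rho=C_0D_0/AB$. Apply (L0), and rescale $x$ by $\varepsilon\alpha\beta$. The nodes $x_j$ tend to
$Aq^j$, and by (2.5) the functional $\Cal L$ tends to the functional $\Cal L_0$ with
$$
\Cal L_0(\phi_k)=B^k\,\frac{(-C_0/B,-D_0/B;q)_k}{(\rho;q)_k},\qquad
\phi_k=\prod_{j<k}(x-Aq^j).
\tag3.4
$$
Since $h_{r-k}(1,\dots,q^k)=(q;q)_r/\bigl((q;q)_k(q;q)_{r-k}\bigr)$, the limit of (2.4) shows
that the leading part of $N_{\lambda,m}$ is $(q^m)_\lambda$ times the right side of (3.3).

We evaluate this part in a second way. We claim that
$$
\sum_{r\ge0}\frac{(\rho;q)_r}{(q;q)_r}\,\Cal L_0(x^r)\,t^r=F(t;A,B,C_0,D_0).
\tag3.5
$$
Indeed, the equation $(1-At)(1-Bt)F(t)=(1+C_0t)(1+D_0t)F(qt)$ says that the functional defined by
(3.5) annihilates
$$
\frac1x\Bigl((x-A)(x-B)f(x)-\bigl(AB+(C_0+D_0)x+\rho x^2\bigr)f(qx)\Bigr)
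$$
for every polynomial $f$. For $f=(x-Aq)\cdots(x-Aq^k)$ this expression is
$$
(1-\rho q^k)\phi_{k+1}-B(1+C_0q^k/B)(1+D_0q^k/B)\phi_k .
$$
So that functional satisfies (3.4), and the claim follows.

By (3.4), multiplying $\Cal L_0$ by $x-A$ changes its parameters to $(qA,B,qC_0,qD_0)$, up to a
scalar. By the symmetry of (3.5), the factor $x-B$ changes them to $(A,qB,qC_0,qD_0)$. For
$0\le i<m$, multiply by $i$ successive factors of the first kind and $m-1-i$ of the second. Then
$\rho$ becomes $\rho T$, and the series (3.5) becomes a multiple of
$$
(At;q)_i(Bt;q)_{m-1-i}\,F(t;A,B,C,D).
$$
The $m$ multipliers are a basis for the polynomials in $x$ of degree less than $m$, and the
$m$ prefactors are a basis for those in $t$. Column operations in Definition 1 and the
Jacobi--Trudi identity therefore give
$$
(q^m)_\lambda\,\sigma_\lambda(A,B,C,D)/(\rho T^2)_\lambda
$$
for the limit of the rescaled moment. This proves (3.2) and (3.3).

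Finally, (3.2) is the minor, with rows $\lambda_i+m-i$ and columns $m-j$, of the matrix
$$
\Bigl(\frac{(q;q)_r}{(q;q)_k}\,[t^{r-k}]F(t;A,B,C,D)\Bigr)_{r,k\ge0}.
$$
This matrix is the product of $\bigl(h_{r-k}(z,zq,\dots,zq^k)\bigr)$ for $z=A,B$ and
$\bigl(e_{r-k}(z,zq,\dots,zq^{r-1})\bigr)$ for $z=C,D$. Each factor counts lattice paths in a planar
network, so its minors have nonnegative coefficients \cite{G-V}. By the Cauchy--Binet formula, so
does (3.2). At $q=1$ it equals $s_\lambda(1^m)(A+B+C+D)^n$, which gives the remaining assertion.
\qed
\enddemo

The other three specializations restrict the terms which can occur. Put
$$
u'=u+\frac{\gamma}{1-q},\qquad v'=v+\frac{\delta}{1-q}.
$$

\proclaim{Proposition 5}
Every term $\Omega\,T^km^l$ of $N_\lambda$ satisfies
$$
\min(k,g)\ge J-e,\qquad \min(k,g')\ge I+e-n,\qquad k-l\ge I+J-n .
\tag3.6
$$
The sum of the terms with $k-l=I+J-n$ is
$$
\sum_{\nu\subseteq\lambda}\frac{f^{\lambda/\nu}}{|\lambda/\nu|!}\,
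\sigma_\nu(\beta u',\,\xi\alpha v',\,\gamma v'T,\,\xi\delta u'T)
\prod_{(i,j)\in\lambda/\nu}\frac{m(1+\xi)(\alpha\beta-\gamma\delta T^2q^{j-i})}{1-q}.
\tag3.7
$$
\endproclaim

\demo{Proof}
Multiply (2.4) by $(\alpha\beta)^n(\rho T^2)_\lambda$. Each cell of $\mu$ then contributes a factor
$\alpha\beta\kappa$. Each cell of $\lambda/\mu$ contributes a factor $\alpha\beta(1-\rho T^2q^{j-i})$
and one degree in the $x_j$.

Under (L2) and (L3), the power sums (2.6), $\kappa(Tq^{j-i})$ and $\rho T^2$ are bounded, and
$\alpha\beta=O(\varepsilon)$. Under (L1), the $r^{th}$ power sum is $O(\varepsilon^{-r})$,
$\kappa(Tq^{j-i})=O(\varepsilon^{-1})$, $\rho T^2$ is bounded, and $\alpha\beta=O(\varepsilon^2)$.
So $N_\lambda=O(\varepsilon^n)$ in all three cases. By (3.1) this gives the first and third
inequalities in (3.6). The second follows from the first by Proposition 2(3).

Under (L1) the leading coefficients satisfy $-\alpha a=(1-q)u'$ and $-\beta b=(1-q)v'$. Let
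$A,B,C,D$ be the four arguments of $\sigma_\nu$ in (3.7), so that $\rho T^2=CD/AB$. The leading
coefficient of $\alpha\beta\kappa(Tq^i)$ is $B(1+Cq^i/B)(1+Dq^i/B)$. The leading coefficient of
the $r^{th}$ power sum of the $\alpha\beta x_j$ is $A^r/(1-q^r)$, except that for $r=1$ we must add
$z=m(1+\xi)\alpha\beta/(1-q)$. Neither depends on $M-m$. Hence
$(\alpha\beta)^{|\lambda/\mu|}S_{\lambda/\mu}$ has leading coefficient
$$
\sum_{\nu}\frac{f^{\lambda/\nu}}{|\lambda/\nu|!}\,z^{|\lambda/\nu|}\sigma_{\nu/\mu}(A).
$$
Also $s_\mu(1,\dots,q^{m-1})$ tends to $\sigma_\mu(1)$. The sum over $\mu$ is now evaluated by (3.3),
and (3.7) results.
\qed
\enddemo

We interpret (3.6) by sorting the letters into six types:
$$
\matrix
A:\ u\beta,\ \gamma\beta;\qquad&B:\ \xi\alpha v,\ \xi\alpha\delta;\qquad&O:\ \alpha\beta;\\
C:\ \gamma v,\ \gamma\delta;\qquad&D:\ \xi u\delta,\ \xi\gamma\delta;\qquad&O':\ \xi\alpha\beta.
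\endmatrix
$$
The letters of types $C$ and $D$ are those which carry the factor $T$ in (2.2). Suppose $\Omega$ is
a product of $n$ letters, with $n_A$ of type $A$, and so on. Then
$$
\gathered
n_A+n_C+n_D=I,\qquad n_B+n_C+n_D=J,\\
n_C-n_{O'}=J-e,\qquad n_D-n_O=I+e-n.
\endgathered
\tag3.8
$$
Call a factorization {\it minimal} if
$$
n_C=(J-e)_+,\qquad n_D=(I+e-n)_+ .
\tag3.9
$$
For example, $\xi\alpha\beta\gamma\delta$ has the minimal factorization
$\gamma\beta\cdot\xi\alpha\delta$, while $\alpha\beta\cdot\xi\gamma\delta$ is not minimal.

A minimal factorization exists whenever $g\ge J-e$ and $g'\ge I+e-n$. To see this, solve (3.8)
using (3.9). Clearly $n_O,n_{O'}\ge0$. The number $n_A$ is one of $I$, $I-J+e$, $n-e$, $n-J$, all of
which are nonnegative, and $n_B\ge0$ in the same way. The inequalities $g\ge n_C$ and $g'\ge n_D$ allow
us to distribute the $u$'s among the letters of types $A,D$, and the $v$'s among those of types $B,C$.

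By (3.6), every monomial of $N_\lambda$ is thus a product of $n$ letters. Conversely, every such product
satisfies the two inequalities, by (3.8). From now on $\Omega$ is such a product, the numbers
$n_A,\dots,n_{O'}$ refer to a minimal factorization, and
$$
k_0=n_C+n_D=\max(0,\,J-e,\,I+e-n,\,I+J-n),\qquad l_0=n_O+n_{O'} .
$$
Then $k_0-l_0=I+J-n$. So by (3.6) the coefficient of $\Omega$ in $N_\lambda$ has the form
$$
T^{k_0}\sum_{l=0}^{l_0}R_l(q)\,m^l+\text{higher powers of }T,
\tag3.10
$$
and $R_{l_0}$ can be read from (3.7).

Each term of (3.7) is a product of $n$ letters, and each letter of type $C$ or $D$ carries $T$ or $T^2$.
The power $T^{k_0}$ therefore arises only from minimal factorizations in which the summand
$\gamma\delta T^2q^{j-i}$ is never used. We obtain
$$
R_{l_0}(q)=\frac1{n_O!\,n_{O'}!}\binom{n_A+n_D}{p}\binom{n_B+n_C}{p'}\frac{U(q)}{(1-q)^{n-p-p'}},
\tag3.11
$$
where $U(q)$ is the coefficient of $A^{n_A}B^{n_B}C^{n_C}D^{n_D}$ in
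$\sum_{|\lambda/\nu|=l_0}f^{\lambda/\nu}\sigma_\nu(A,B,C,D)$. By the Cauchy identities,
$$
U(q)=\sum q^{\sum_j j(r_j+r'_j+r''_j+r'''_j)}
\Bigl\langle s_\lambda,\ h_1^{l_0}\prod_{j\ge0}h_{r_j}h_{r'_j}e_{r''_j}e_{r'''_j}\Bigr\rangle .
\tag3.12
$$
The sum is over four sequences of nonnegative integers with sums $n_A,n_B,n_C,n_D$. In particular
$U$ is a nonzero power series with nonnegative coefficients. Let $q^{i_0}$ be its lowest power of $q$.

\subheading{4. The lowest coefficients}

The term $R_{l_0}m^{l_0}$ can dominate (3.10) only if no other $R_l$ begins at a lower power of $q$.
We show next that none does.

\proclaim{Proposition 6}
Each $R_l(q)$ is a power series in $q$ divisible by $q^{i_0}$.
\endproclaim

\demo{Proof}
If $J>e$ and $I+e>n$, then $l_0=0$ and there is nothing to prove. By Proposition 2(3) we may
therefore assume that $I+e\le n$, that is, $n_D=0$.

Let $\Pi_m(Y)=\sum_rK_{(1^r),m}Y^r$. Up to the change of variable $x=-1/Y$ and a power of $-Y$, this is
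the monic orthogonal polynomial of degree $m$ for $\Cal L$. The formulas of Heine and Christoffel
\cite{Sz, Chapter II}, with the dual Cauchy identity, give
$$
\sum_\nu K_{\nu,m}\,s_{\nu'}(Y_1,\dots,Y_n)=
\frac{\det\bigl(Y_i^{n-j}\Pi_{m+j-1}(Y_i)\bigr)_{i,j=1}^n}{\det\bigl(Y_i^{n-j}\bigr)_{i,j=1}^n}.
\tag4.1
$$
Coefficient by coefficient, this remains true when $m$ and $T$ are independent variables. We put
$y=Y/(1-q)$ and compute $\Pi_m$ in the two relevant limits.

First suppose $J\le e$. Then $k_0=0$, and we need $N_\lambda=(\alpha\beta)^nK_{\lambda,m}$ at $T=0$.
Define the power series $w$ by $y=w/\bigl((1-w)(1-\xi w)\bigr)$. The asymptotic formula for the
Askey--Wilson polynomials \cite{G-R, \S7.5} states that, for $0<q<1$ and uniformly near $w=0$,
$$
\lim_{m\to\infty}(w/y)^m\,\Pi_m(Y)=\frac{(aw,cw,\xi bw,\xi dw;q)_\infty}{(\xi w^2;q)_\infty}.
\tag4.2
$$
Each Taylor coefficient of $(w/y)^m\Pi_m$ is a polynomial in $m$ and $T$ divided by factors
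$1-\rho T^2q^i$. It differs from its value at $T=0$ by an exponentially small amount. That value is a
polynomial in $m$, so it must be the constant given by (4.2). Hence at $T=0$ the series $\Pi_m$ is
$(y/w)^m$ times the right side of (4.2).

Next suppose $J>e$. Then $k_0=J-e$, so the terms we need belong to the leading term under (L2). In this
limit $\rho T^2\to0$. Put $w=y/(1+y)$ and $\chi=\xi/(aT)$. For columns, (2.4) reads
$$
\Pi_m(Y)=\sum_{k}\frac{e_k(1,\dots,q^{m-1})}{(\rho T^2)_{(1^k)}}\,Y^k
\prod_{i<k}\kappa(Tq^{-i})\prod_{j<m-k}(1+x_jY).
$$
Under (L2) the $r^{th}$ power sum of the numbers $(1-q)x_j-1$, $0\le j<m$, tends to
$(-1)^r(a^r+\chi^r)/(1-q^r)$. Therefore
$$
\prod_{j<m}(1+x_jY)\to(1+y)^m(aw,\chi w;q)_\infty .
$$
For fixed $i$ we also have
$$
\align
1+x_{m-1-i}Y&\to(1+y)(1-\chi q^iw),\\
(1-q)\,q^i\kappa(Tq^{-i})&\to(\chi q^i-c)(q^i-abT).
\endalign
$$
The $q$-Gauss sum \cite{G-R, (1.5.1)} now gives
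$$
\aligned
\Pi_m(Y)&\to(1+y)^m(aw,\chi w;q)_\infty\sum_{k\ge0}
\frac{(\chi/c,\,1/(abT);q)_k}{(q,\,\chi w;q)_k}\,(abcTw)^k\\
&=(1+y)^m\,\frac{(aw,cw,\xi bw;q)_\infty}{(abcTw;q)_\infty}.
\endaligned
\tag4.3
$$
Here $\xi b=-(1-q)\xi v'/\beta$ and $abcT=(1-q)\gamma v'T/\alpha\beta$. In this limit
$\Pi_{m+j-1}/\Pi_m$ is a polynomial in $Y$ of degree at most $j-1$ with constant term 1. So (4.1) tends to
$\prod_i\Pi_m(Y_i)$.

By (2.3),
$$
(1-aq^jw)(1-cq^jw)=(1-q^jw)\Bigl(1+q^jw\Bigl(\frac\gamma\alpha+\frac{(1-q)u}{\alpha(1-q^jw)}\Bigr)\Bigr),
$$
and there is a similar formula for $b$ and $d$. Thus in both cases the limit of (4.1) has the form
$$
\Gamma(Y_1,\dots,Y_n)\prod_{i=1}^n\prod_{j\ge0}
\frac{\bigl(1+q^j\theta_j(Y_i)\bigr)\bigl(1+q^j\theta'_j(Y_i)\bigr)}{1-q^j\theta''w(Y_i)} .
\tag4.4
$$
Here $\Gamma$ is a symmetric power series over $\Bbb Q[[q]][\xi,m]$. The power series $\theta_j$ and
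$\theta'_j$ have no constant term. Their coefficients are linear forms over $\Bbb Q[[q]][\xi]$, in
$u/\alpha,\gamma/\alpha$ for $\theta_j$ and in $v/\beta,\delta/\beta$ for $\theta'_j$. The constant $\theta''$
is $0$ in the first case and $abcT$ in the second.

Comparing degrees, we see that $\Omega\,T^{k_0}/(\alpha\beta)^n$ arises in (4.4) only from the terms
$$
q^{\sum_jj(r_j+r'_j+r''_j)}\,(\theta'')^{n_C}\,\Gamma\prod_{j\ge0}
e_{r_j}(\theta_j)\,e_{r'_j}(\theta'_j)\,h_{r''_j}(w)
\tag4.5
$$
in which the three sequences have sums $n_A,n_B,n_C$. Here $e_r(\theta)$ stands for
$e_r(\theta(Y_1),\dots,\theta(Y_n))$, and similarly for $h_r(w)$.

The series $e_r(\theta)$ vanishes when fewer than $r$ of the $Y_i$ are nonzero. So its Schur expansion
contains only shapes with at least $r$ rows. The series $h_r(w)$ is a quotient of alternants. Its numerator
contains the column $w(Y_i)^{r+n-1}$, and its denominator is the Vandermonde determinant of the $Y_i$ times an
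invertible symmetric series. So its Schur expansion contains only shapes with at least $r$ columns.

Thus each Schur function in $e_r(\theta)$ occurs in some $e_rh_1^i$, each one in $h_r(w)$ occurs in some
$h_rh_1^i$, and each one in $\Gamma$ occurs in some $h_1^i$. Since products of Schur functions are Schur positive,
$s_{\lambda'}$ can occur in (4.5) only if it occurs in
$$
h_1^{l_0}\prod_je_{r_j}e_{r'_j}h_{r''_j}.
$$
Conjugating shapes, we see that the exponent of $q$ displayed in (4.5) then occurs in (3.12). It is
therefore at least $i_0$.
\qed
\enddemo

\proclaim{Proposition 7}
Let $p+p'<n$. There is an $\eta>0$ such that, for all large $m$, the coefficient of $q^j\Omega$ in
$N_{\lambda,m}$ is zero for $j<k_0(m-1)+i_0$ and positive for
$$
k_0(m-1)+i_0\le j\le(k_0+\eta)m .
$$
\endproclaim

\demo{Proof}
Take $\eta<1/2$, and put $i=j-k_0(m-1)$. For large $m$ the higher powers of $T$ in (3.10) do not contribute.
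The coefficient is therefore $\sum_lm^l[q^i]R_l$, which is zero for $i<i_0$ by Proposition 6. For
$i\ge i_0$ put $X=1+i-i_0$.

The function $\sigma_\nu$ is a polynomial in the power sums
$$
\bigl(A^r+B^r+(-1)^{r-1}(C^r+D^r)\bigr)/(1-q^r),
$$
and the first power sum occurs to the power $|\nu|$ with a positive coefficient. So $U$ has a pole of order
exactly $n-l_0$ at 1, and of order at most $n-l_0$ at the other roots of unity. By (3.11), $R_{l_0}$ has a
pole of order $s-l_0>n-l_0$ at 1, which dominates its other poles. Moreover, all its coefficients from
$q^{i_0}$ on are positive, because of the factor $(1-q)^{-(n-p-p')}$. Hence
$$
[q^i]R_{l_0}\ge c_1X^{s-l_0-1}\qquad(i\ge i_0)
$$
for some $c_1>0$. By Proposition 3, the poles of $R_l$ have order at most $s-l$, so
$|[q^i]R_l|\le c_2X^{s-l-1}$ for some $c_2$. The coefficient is thus at least
$$
m^{l_0}X^{s-l_0-1}\Bigl(c_1-c_2\sum_{r=1}^{l_0}(X/m)^r\Bigr).
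$$
Since $X\le\eta m+O(1)$, this is positive when $\eta$ is small and $m$ is large.
\qed
\enddemo

\subheading{5. The remaining coefficients}

In the middle of the range, the shape $\lambda$ enters only through $f^\lambda$.

\proclaim{Proposition 8}
Let $n\ge2$ and $p+p'<n$. Uniformly for $0\le j\le2nm$,
$$
[q^j\Omega]\,N_{\lambda,m}=\frac{f^\lambda}{n!}\,[q^j\Omega]\,N_{(1),m}^{\,n}+O(m^{s-2}).
$$
\endproclaim

\demo{Proof}
Consider the coefficient of $\Omega$ in $N_\lambda-f^\lambda N_{(1)}^{\,n}/n!$. Since $s\ge n+1$,
Proposition 3 shows that it has order at most $s-1$ at every root of unity. Its degree in $m$ is at most $s-2$.
Indeed, this degree is at most $n-1$ if $p+p'>0$, and otherwise it is at most $n\le2n-2=s-2$.

For each of its terms $R(q)m^lT^k$ we therefore have $[q^i]R=O\bigl((1+|i|)^{s-2-l}\bigr)$. Now take
$i=j-k(m-1)=O(m)$ and add the finitely many terms.
\qed
\enddemo

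\demo{Proof of Theorem 1}
By (2.2) we may assume $n\ge2$. Integrality is Proposition 2(1). We saw in \S3 that only products of $n$
letters occur, and Proposition 4 settles those with $p+p'=n$. There are finitely many others, so it is enough to
treat one monomial $\Omega$ with $p+p'<n$.

To each letter attach an interval:
$$
\align
(0,1)&\quad\text{for }u\beta,\ \xi\alpha v,\ \alpha\beta,\ \xi\alpha\beta;\\
(0,2)&\quad\text{for }\gamma\beta,\ \xi\alpha\delta;\\
(1,2)&\quad\text{for }\gamma v,\ \xi u\delta,\ \gamma\delta,\ \xi\gamma\delta.
\endalign
$$
Suppose $j/m$ lies in a compact part of the interval of a letter. By (2.2), the coefficient of $q^j$ times that
letter is 1 if the letter contains $u$ or $v$, and is at least a positive constant times $m$ otherwise.

To a factorization of $\Omega$ attach the sum of the intervals of its letters. If $j/m$ lies in a compact part
of this sum, then $j$ can be split among the $n$ letters in at least a constant times $m^{n-1}$ such ways.
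Since (2.2) has nonnegative coefficients, it follows that
$$
[q^j\Omega]\,N_{(1),m}^{\,n}\ge c_3\,m^{n-1}m^{n-p-p'}=c_3\,m^{s-1}
\tag5.1
$$
for some $c_3>0$ and all large $m$.

The least left endpoint of these sums is $k_0$. Let $k_1$ be the greatest right endpoint. Each sum has length at
least $n$ and lies in $(0,2n)$. So a sum beginning at $k_0$ and a sum ending at $k_1$ together cover $(k_0,k_1)$,
unless they are $(0,n)$ and $(n,2n)$. This exception is impossible. The first would show that $\Omega$ is free of
$\gamma$ and $\delta$, and the second that it is not. Hence (5.1) holds on every compact part of $(k_0,k_1)$. By
Proposition 8, the coefficient of $q^j\Omega$ in $N_{\lambda,m}$ is positive there for large $m$.

Proposition 7 covers all $j\le(k_0+\eta)m$. For the upper end we use Proposition 2(4). This symmetry permutes the
letters, and it reflects their intervals by $z\mapsto2-z$. It sends $q^j\Omega$ to $q^{2nm-j+O(1)}\Omega^*$, where
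$\Omega^*$ has the same degree in $u,v$ as $\Omega$, and has least left endpoint $2n-k_1$. So Proposition 7, applied
to $\Omega^*$, covers all $j\ge(k_1-\eta')m$ for some $\eta'>0$. In that range the coefficients are positive up to
some point and zero afterwards.

The three ranges include every $j$. Together they show that the coefficients of $q^j\Omega$ are positive on a
nonempty interval of $j$ and zero elsewhere.
\qed
\enddemo

The constants in this proof come from the finitely many rational functions in $N_\lambda$, which (2.4) determines.
So a value of $m_0(\lambda)$ can be computed, and for each $\lambda$ the conjecture is reduced to a finite check.
Whether $m_0(\lambda)=\ell(\lambda)$ always suffices remains open. So does the problem of finding objects, extending
the permutations of \cite{Si-St} and the tableaux of \cite{C-W1} and \cite{C-M-W}, which these coefficients count.

\vskip1.5pc
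{\bf References}
\item{[Ch]} Y. Cho, D. Kim, J. S. Kim, H. Lee, J. Liu and M. Song, An explicit formula for
Koornwinder moments and Rains' positivity conjecture, arXiv:2606.14241.
\item{[C-K-K]} Y. Cho, D. Kim and J. S. Kim, Askey--Wilson polynomials with ASEP parameters,
arXiv:2609.24091.
\item{[C-M-W]} S. Corteel, O. Mandelshtam and L. Williams, Combinatorics of the two-species ASEP
and Koornwinder moments, Adv. Math. 321 (2017), 160-204.
\item{[C-W1]} S. Corteel and L. Williams, Tableaux combinatorics for the asymmetric exclusion
process and Askey--Wilson polynomials, Duke Math. J. 159 (2011), 385-415.
\item{[C-W2]} S. Corteel and L. Williams, Macdonald--Koornwinder moments and the two-species
exclusion process, Selecta Math. 24 (2018), 2275-2317; arXiv:1505.00843.
\item{[D]} B. Derrida, M. Evans, V. Hakim and V. Pasquier, Exact solution of a 1D asymmetric
exclusion model using a matrix formulation, J. Phys. A 26 (1993), 1493-1517.
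\item{[G-R]} G. Gasper and M. Rahman, Basic Hypergeometric Series, second edition,
Cambridge University Press, Cambridge, 2004.
\item{[G-V]} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae,
Adv. Math. 58 (1985), 300-321.
\item{[K]} D. Kim, Combinatorial formulas for the coefficients of the Al-Salam--Chihara
polynomials, arXiv:2002.01518.
\item{[M]} I. G. Macdonald, Symmetric Functions and Hall Polynomials, second edition,
Oxford University Press, Oxford, 1995.
\item{[R]} E. Rains, $BC_n$-symmetric polynomials, Transform. Groups 10 (2005), 63-132.
\item{[Si-St]} R. Simion and D. Stanton, Specializations of generalized Laguerre polynomials,
SIAM J. Math. Anal. 25 (1994), 712-719.
\item{[St-Z]} R. Stanley and F. Zanello, Some asymptotic results on $q$-binomial coefficients,
Ann. Comb. 20 (2016), 623-634.
\item{[Sz]} G. Szeg\H o, Orthogonal Polynomials, fourth edition, American Mathematical Society,
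Providence, 1975.
\item{[U-S-W]} M. Uchiyama, T. Sasamoto and M. Wadati, Asymmetric simple exclusion process with
open boundaries and Askey--Wilson polynomials, J. Phys. A 37 (2004), 4985-5002.
\enddocument
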